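\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\operatorname{D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\h}{\mathfrak h}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sph}{\operatorname{Sph}_*}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\tp}{\operatorname{top}}

\title[The $A_2$ quiver and the roots of a cubic]
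{Stability conditions, the $A_2$ quiver, and the roots of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bridgeland, Qiu and Sutherland on
stability conditions for the $A_2$ quiver and its CY$_n$ Ginzburg algebras.
One argument covers all $2\leq n\leq\infty$. It rests on writing each period
integral as an average of differences of roots of a cubic.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Bridgeland, Qiu and Sutherland \cite{BQS} describes stability
conditions on the categories $\D_n$ of the $A_2$ quiver in terms of cubic
polynomials, with central charges given by period integrals. The purpose of this
paper is to prove it by elementary means. The main point is that for every $n$,
including $n=\infty$, a period is an explicit factor times an average of numbers
lying in a half-plane. Its argument can therefore be read off, and this is just
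what is needed to turn a pair of periods into a stability condition.

\subsection{Statement of results}
For $2\leq n<\infty$ let $\D_n$ be the finite-dimensional derived category of the
CY$_n$ Ginzburg algebra of the $A_2$ quiver over $\C$, and let $\D_\infty$ be the
bounded derived category of the quiver itself. The vertices give generators
$S_1,S_2$, spherical if $n<\infty$ and exceptional if $n=\infty$, with
\begin{equation}\label{ext}
\Hom^\bullet(S_1,S_2)=\C[-1],\qquad \Hom^\bullet(S_2,S_1)=\C[1-n].
\end{equation}
The second space is to be read as zero when $n=\infty$.

Write $\Stab_*(\D_n)$ for the component of the stability manifold $\Stab(\D_n)$
containing the points at which $S_1,S_2$ are stable with the same phase. For
$n<\infty$ write $\Sph(\D_n)$ for the group of transformations of this component
generated by the spherical twists $\Tw_{S_1},\Tw_{S_2}$ of \cite{ST}.

Let $\h$ be the space of triples of complex numbers with sum zero, $\h^{\reg}$ the
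subset of triples with distinct entries, and $W$ the symmetric group permuting the
entries. By viewing a triple as a set of roots we identify $\h/W$ with the space
of cubics $p(x)=x^3+ax+b$.

\begin{thm}[{\cite[Theorem 1.1]{BQS}}]\label{main}\leavevmode
\begin{itemize}
\item[(a)] Let $2\leq n<\infty$. There is a biholomorphism
\[\Stab_*(\D_n)/\Sph(\D_n)\cong\h^{\reg}/W\]
under which the central charges $Z(S_j)$ become the multi-valued functions
$\int_{\gamma_j}p(x)^{(n-2)/2}\,dx$, for a basis $\gamma_1,\gamma_2$ of paths
joining zeroes of $p$.
\item[(b)] There is a biholomorphism
\[\Stab(\D_\infty)\cong\h/W\]
under which $Z(S_j)=\int_{\gamma_j}e^{p(x)}\,dx$, for a basis $\gamma_1,\gamma_2$
of paths whose two ends go to infinity along rays where $\Re(x^3)\to-\infty$.
\end{itemize}
\end{thm}

We take for granted the standard t-structure on $\D_n$, the fact that spherical
twists are equivalences \cite{ST}, tilting at a torsion pair \cite{HRS}, the
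indecomposable objects and Serre functor of $\D_\infty$, and the foundational facts
on stability conditions stated in Section \ref{facts}. Throughout,
$\omega=e^{2\pi i/3}$ and $\nu=(n-2)/2$.

\subsection{Related work}
The closest proof is the original one \cite{BQS}, which extends Sutherland's
treatment of $n=3$ \cite{Su}. From these papers we borrow the autoequivalences
of Lemma \ref{auto}, the region $R$ of Section \ref{region}, and the plan of
matching fundamental domains. The hearts of Lemma \ref{hearts} also appear in
\cite{BQS,KQ}. What we need about all of these is proved below.

In \cite{BQS} the region is uniformised by the Riemann mapping theorem. For
$3\leq n<\infty$ the Schwarzian derivative of the resulting map is computed at
each corner and compared with a hypergeometric equation derived for the periods.
The case $n=\infty$ uses the zeroes and asymptotics of the Airy function, and
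$n=2$ is quoted from \cite{Th,B3}. Here all of this is replaced by one formula,
Proposition \ref{formula}, and a count of preimages. We also have no need of
exchange graphs or orbifold covers.

The other known approaches give more general theorems, by way of the trajectory
structure of quadratic differentials and surface models of the categories. See
\cite{BS} for $n=3$, Ikeda \cite{Ik} for finite $n$, Haiden, Katzarkov and
Kontsevich \cite{HKK} for $n=\infty$, and \cite{CHQ,IQ} for later developments.
None of that theory is used here.

The device behind Proposition \ref{formula}, integration along a path of steepest
descent sliced by level sets, is classical \cite{AGV}. So is the trigonometric
solution of the cubic. Lemma \ref{pingpong} follows from the faithfulness theorem
of \cite{ST}, on which \cite{BQS} relies, but we give a brief direct proof. It
combines two known ideas: detecting braids by extremal degrees \cite{BT,NV}, and
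playing ping-pong with twists, as in \cite{V}.

\section{Hearts and autoequivalences}

This section contains the homological algebra that we need. A \emph{heart} always
means the heart of a bounded t-structure, and angle brackets denote extension
closure.

\subsection{}
Put $\cA_k=\langle S_1[k],S_2\rangle$. Thus $\cA_0$ is the standard heart. It has
finite length, and its simple objects $S_1,S_2$ form a basis of $K_0(\D_n)$.

\begin{lemma}\label{hearts}
For each integer $0\leq k\leq n-2$ the category $\cA_k$ is a finite-length heart
with simple objects $S_1[k]$ and $S_2$. No other heart contains both these
objects.
\end{lemma}

\begin{proof}
Suppose that $\cA_k$ is a heart and $k<n-2$. Then $\Ext^1(S_2,S_1[k])=0$, so
$(\langle S_2\rangle,\langle S_1[k]\rangle)$ is a torsion pair in $\cA_k$, and the
tilted heart is $\cA_{k+1}$. The two generators have independent classes, so they
are simple and the heart has finite length. The last claim holds because nested
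hearts are equal.
\end{proof}

\subsection{}
Let $0\to S_2\to E\to S_1\to0$ be the non-split extension in $\cA_0$. Define
objects $X_j$ for $j\in\Z$ by
\[(X_0,X_1,X_2)=(S_2,E,S_1),\qquad X_{j+3}=X_j[1].\]
For $n<\infty$ put $A=\Tw_{S_1}\Tw_{S_2}$ and $B=A\Tw_{S_1}$. These generate the
same group as the two twists.

\begin{lemma}\label{auto}
There is an autoequivalence $\Sigma$ with $\Sigma X_j=X_{j+1}$ for all $j$. For
$n<\infty$ we can take $\Sigma=A[n-1]$, and moreover
$B(S_1,S_2)=(S_2[3-2n],S_1[1-n])$.
\end{lemma}

\begin{proof}
For $n=\infty$ the $X_j$ are precisely the indecomposable objects, and $\Sigma$ is
the Serre functor. Let $n<\infty$. Recall that $\Tw_S(N)$ is the cone of
$\Hom^\bullet(S,N)\otimes S\to N$. Hence $\Tw_{S_j}(S_j)=S_j[1-n]$ and
$\Tw_{S_1}(S_2)=E$. By Serre duality the connecting map
$\Hom^{n-1}(S_2,S_1)\to\Hom^n(S_2,S_2)$ is bijective, so $\Hom^\bullet(S_2,E)=\C$
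and $\Tw_{S_2}(E)=S_1$. Therefore $\Sigma S_2=E$ and $\Sigma E=S_1$. It follows
that $\Sigma S_1$ is the cone of a non-zero map $E\to S_1$, which is $S_2[1]$.
Finally, $B(S_1,S_2)=(AS_1[1-n],AE)$.
\end{proof}

\subsection{}
Let $n<\infty$. As in \cite{BQS}, call an autoequivalence \emph{negligible} if it
fixes $S_1$ and $S_2$ up to isomorphism. It then fixes every $X_j$, so its
conjugates by $A^{\pm1}$ and $B^{\pm1}$ are negligible too. Let $G$ be the group
generated by $A$ and $B$, modulo its negligible elements. By Lemma \ref{auto},
both $A^3$ and $B^2$ agree with $[4-3n]$ up to a negligible factor. So $A^3=B^2$ in
$G$, and this element is central.

\begin{lemma}\label{pingpong}
If $\Phi\in G$ sends each $S_j$ to a shift of itself, then $\Phi$ is a power of
$A^3$.
\end{lemma}

\begin{proof}
For an object $N\neq0$ let $\tp N$ be the largest $k$ such that $H^{-k}(N)\neq0$,
with cohomology taken in $\cA_0$. For $\Psi\in G$ put
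$\delta(\Psi)=\tp\Psi S_1-\tp\Psi S_2$. If $\delta(\Psi)\leq0$, the long exact
sequence of $\Psi S_2\to\Psi E\to\Psi S_1$ gives $\tp\Psi E=\tp\Psi S_2$. Lemma
\ref{auto} then gives $\delta(\Psi A)=1$ and $\delta(\Psi A^{-1})=1-\delta(\Psi)$.
It also gives $\delta(\Psi B)=2-n-\delta(\Psi)$ for every $\Psi$. Thus
\begin{equation}\label{pp}
\delta(\Psi)\leq0\implies\delta(\Psi A^{\pm1})>0,\qquad
\delta(\Psi)>0\implies\delta(\Psi B)\leq0.
\end{equation}

By \eqref{ext}, $\Phi$ shifts $S_1$ and $S_2$ by the same amount. So it is central
and $\delta(\Phi)=0$. Up to a power of $A^3$ it is a word in which $A^{\pm1}$ and
$B$ alternate. If this word is non-empty, then after conjugating by a power of $A$
we may assume that it begins and ends with $A^{\pm1}$. Starting from $\delta(1)=0$
and applying \eqref{pp} letter by letter, we get $\delta(\Phi)>0$, a
contradiction.
\end{proof}

\section{Period maps}

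This section is pure function theory. We show that the logarithm of a ratio of
periods maps a sector bijectively onto an explicit region. Powers, logarithms and
$\arcsin$ take their principal values unless we say otherwise.

\subsection{}
Consider the cubics
\[p_q(x)=x^3+3qx+1-q^3,\quad\text{with roots}\quad
u_k(q)=q\omega^k-\omega^{-k}\quad(k\in\Z/3).\]
The roots are distinct unless $q^3=-1$. We define holomorphic functions
$I_k(q)=\int_{\gamma_k}f\,dx$ on a domain $\Omega$ as follows.
\begin{itemize}
\item For $n<\infty$ and $q$ small, $\gamma_k$ is the broken line
$u_{k-1}\to0\to u_{k+1}$, and $f$ is the branch of $p_q^\nu$ close to $1$ at
$x=0$. Deforming the paths continues $I_k$ to the star-shaped domain
$\Omega=\{q:q^3\notin(-\infty,-1]\}$.
\item For $n=\infty$, the path $\gamma_k$ comes in to $0$ along the ray through
$u_{k-1}(0)$ and leaves along the ray through $u_{k+1}(0)$. We take $f=e^{p_q}$
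and $\Omega=\C$.
\end{itemize}
In both cases $I_k(0)$ is a positive multiple of $u_{k+1}(0)-u_{k-1}(0)$, and
\begin{equation}\label{sym}
I_0+I_1+I_2=0,\qquad I_{k+1}(\omega q)=\omega^{-1}I_k(q),\qquad
I_{-k}(\bar q)=-\overline{I_k(q)}.
\end{equation}
It suffices to check these for small $q$. There the three paths cancel, and the
other two identities come from the substitutions $x\mapsto\omega^{-1}x$ and
$x\mapsto\bar x$.

Let $Q$ be the part of $\Omega$ in the closed sector $|\arg q|\leq\pi/3$. It
consists of the open sector $Q^\circ$, the origin, and two \emph{edges}
$\arg q=\pm\pi/3$. For $n<\infty$ we have $|q|<1$ on the edges.

\subsection{}
For $q\in Q\setminus\{0\}$ put $s_1=e^{-\pi i/4}q^{3/4}$ and
$s_2=e^{\pi i/4}q^{3/4}$, and set
\[
\begin{array}{llll}
r_j=\tfrac12(s_j+s_j^{-1}),\ & v_j=2\nu\log(1+s_j^2),\ & g(t)=(1-t^2)^\nu\
&(n<\infty),\\[4pt]
r_j=\tfrac12s_j^{-1}, & v_j=(1+s_j^2)^2, & g(t)=e^{-t^2} &(n=\infty).
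\end{array}
\]
In the first case we put $g(t)=0$ for $|t|\geq1$. Then $\mu=-dg$ is a probability
measure on $(0,\infty)$; for $n=2$ it is the unit mass at $t=1$. Define
\[h(r)=\sin\big(\tfrac23\arcsin r\big),\qquad M_j(q)=\int h(tr_j)\,d\mu(t).\]
For $q\in Q^\circ$ and $\mu$-almost all $t$, the point $tr_j$ lies in the open
right half-plane and off the cut $[1,\infty)$ of $h$. Near a point of an edge
$r_j$ stays in one closed quadrant, and we use the boundary values of $h$ from
that quadrant. The function $h(r)/r$ is bounded, so $M_j$ is holomorphic on
$Q^\circ$ and continuous on $Q\setminus\{0\}$.

\begin{prop}\label{formula}
For $j=1,2$ and $q\in Q\setminus\{0\}$ we have
\[I_j(q)=-2\sqrt3\,i\,q^{1/2}\,e^{v_j}M_j(q).\]
\end{prop}

\begin{proof}
By the last identity of \eqref{sym}, the identity theorem and continuity, it is
enough to treat $j=2$ and small $q>0$. Consider the path
\[x(t)=2iq^{1/2}\sin\big(\tfrac\pi6-\theta\big),\qquad
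\theta=\tfrac23\arcsin(tr_2),\]
where $t\in[-1,1]$ if $n<\infty$, and $t\in\R$ if $n=\infty$. The triple angle
formula gives
\[p_q(x(t))=1+s_2^4+2s_2^2\cos3\theta=(1+s_2^2)^2-4s_2^2r_2^2t^2.\]
This equals $(1+s_2^2)^2(1-t^2)$ if $n<\infty$, and $v_2-t^2$ if $n=\infty$. In
both cases $f(x(t))=e^{v_2}g(t)$.

To locate the path, put $c=iq^{3/4}r_2$ and expand the sine in exponentials:
\[x(t)=e^{\pi i/6}y(-t)-e^{-\pi i/6}y(t),\qquad
y(t)=\Big(ct+\sqrt{q^{3/2}+c^2t^2}\Big)^{2/3}.\]
Setting $q=0$ and $c=\frac12e^{\pi i/4}$ in these expressions gives
$u_1(0)|t|^{2/3}$ for $t\leq0$ and $u_0(0)t^{2/3}$ for $t\geq0$, which is the path
$\gamma_2$ at $q=0$. If $n<\infty$ then $c\to\frac12e^{\pi i/4}$ as $q\to0$, so
$x(t)$ joins two zeroes of $p_q$ and is uniformly close to $\gamma_2$. If
$n=\infty$ then $c=\frac12e^{\pi i/4}$, so $x(t)$ has the same asymptotic
directions as $\gamma_2$. By Cauchy's theorem we may therefore compute $I_2$ along
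$x(t)$. Since $g$ is even, integration by parts gives
\[I_2=e^{v_2}\int g(t)\,dx(t)=e^{v_2}\int\big(x(t)-x(-t)\big)\,d\mu(t).\]
Finally, $x(t)-x(-t)=-2\sqrt3\,i\,q^{1/2}\sin\theta$.
\end{proof}

For $\Re r>0$ the number $\frac23\arcsin r=\xi+i\eta$ has $0<\xi\leq\pi/3$, with
equality on the cut. From $h(r)=\sin\xi\cosh\eta+i\cos\xi\sinh\eta$ we see that
$\Re h(r)>0$, and that $|\arg h(r)|<\pi/6$ when $r>0$. Moreover $h$ preserves each
half of the imaginary axis. Convex cones are preserved by averaging, so
\begin{equation}\label{cones}
\begin{gathered}
|\arg M_j|<\pi/2\quad\text{on }Q^\circ,\\
|\arg M_1|<\pi/6\ \text{ and }\ \arg M_2=-\pi/2\quad
\text{on the edge }\arg q=\pi/3.
\end{gathered}
\end{equation}
Here we used that $r_1>0$ and $ir_2>0$ on this edge. The other edge is obtained by
complex conjugation, which exchanges the two indices.

It follows that $I_1$ and $I_2$ have no zeroes on $Q$, and that
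$I_j=e^{\pi iz_j}$, where
\begin{equation}\label{zj}
\pi iz_j(q)=\log(2\sqrt3)-\tfrac12\pi i+\tfrac12\log q+v_j+\log M_j.
\end{equation}
As $\pi iz_j$ is a continuous logarithm of $I_j$, it extends holomorphically to a
neighbourhood of each point of $Q$, including the origin.

\subsection{}\label{region}
We now study $w=z_1-z_2$. Put $P=Q\cap\{|q|\leq1\}$ if $n<\infty$, and $P=Q$ if
$n=\infty$. Define the closed region
\[R=\Big\{\xi+i\eta:\ -\nu\leq\xi\leq
\tfrac1\pi\arccos\big(-\tfrac12e^{-\pi|\eta|}\big)\Big\},\]
and let $\ell$ be its right-hand boundary curve. Note that $\xi\leq2/3$ on $R$. If
$0<\Re\zeta<1$ and $\rho=e^{\pi i\zeta}$, the cosine rule shows that
\begin{equation}\label{mass}
\zeta\in R\iff|1+\rho|\geq\max(1,|\rho|),
\end{equation}
with equality precisely when $\zeta\in\ell$. For $n<\infty$ put $d=3\nu+1$.

\begin{lemma}\label{bounds}\leavevmode
\begin{itemize}
\item[(a)] We have $1-n<\Re w<1$ on $Q$.
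\item[(b)] The edges are mapped by $w$ into $\ell\setminus\{2/3\}$, and
$w(0)=2/3$.
\item[(c)] If $n<\infty$ and $q\in Q^\circ$, then
\[z_1(1/q)=z_2(q)-\nu-\tfrac d{\pi i}\log q,\qquad
z_2(1/q)=z_1(q)+\nu-\tfrac d{\pi i}\log q.\]
If moreover $|q|=1$, then $\Re w(q)=-\nu$.
\item[(d)] The map $w\colon P\to\C$ is proper.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{zj} we have $w(\bar q)=\overline{w(q)}$ and
\[\pi\Re w=\Im(v_1-v_2)+\arg M_1-\arg M_2.\]
Here $v_1-v_2$ is $-2\nu\log\frac{1+s_2^2}{1-s_2^2}$ if $n<\infty$, and $-4s_2^2$
if $n=\infty$. Since $\Im s_2^2\geq0$, its imaginary part lies between $-2\pi\nu$
and $0$, and it vanishes on the edges. So \eqref{cones} gives (a) on $Q^\circ$,
and gives $1/3<\Re w<2/3$ on the edges. As $I_1(0)=\omega I_2(0)$, it follows that
$w(0)=2/3$.

On the edge $\arg q=\pi/3$ we have $q=\omega\bar q$, so
$|I_1|=|I_0|=|I_1+I_2|$ by \eqref{sym}. The triangle with sides $I_0,I_1,I_2$ is
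thus isosceles, with base angles $\pi(1-\Re w)>\pi/3$. Its equal sides are
therefore the longest, and $w\in\ell$ by \eqref{mass}. This proves (a) and (b).

For (c), substitute $1+s_j^2=2s_jr_j$ in \eqref{zj} to get
\[\pi iz_j=\text{const}+\tfrac d2\log q+(-1)^j\tfrac12\pi i\nu
+2\nu\log r_j+\log\int h(tr_j)\,d\mu(t),\]
with a constant independent of $j$. The claims follow because $q\mapsto1/q$
exchanges $r_1$ and $r_2$, and because $0<r_j<1$ when $|q|=1$.

For (d), first let $n<\infty$. The only points missing from the closure of $P$ are
$e^{\pm\pi i/3}$. As $q\to e^{\pi i/3}$ we have $r_1\to1$ and $r_2\to0$. So $I_1$
has a non-zero limit while $I_2\to0$, and $w\to\infty$. Now let $n=\infty$. As
$q\to\infty$ we have $r_j\to0$, so $M_j/r_j\to\frac23\int t\,d\mu$ by dominated
convergence. Hence $w=-\frac4\pi q^{3/2}+O(1)\to\infty$.
\end{proof}

\begin{prop}\label{bij}
The map $w\colon P\to R$ is a bijection. The preimage of $\ell$ consists of the
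edges and the origin. For $n<\infty$ the preimage of the line $\xi=-\nu$ is the
arc $|q|=1$.
\end{prop}

\begin{proof}
By Lemma \ref{bounds}, $w$ is proper and sends $P\setminus P^\circ$ into
$\partial R$. So the number of preimages of a point, counted with multiplicity, is
constant on each component of $\C\setminus\partial R$. By Lemma \ref{bounds}(a)
this number is zero on the components other than $R^\circ$. The open mapping
theorem then gives $w(P^\circ)\subset R^\circ$.

In particular the only preimage of $2/3$ is $0$. We have $w'(0)\neq0$, since
otherwise $w$ would open the angle $2\pi/3$ of $P$ to at least $4\pi/3$,
contradicting $\Re w\leq2/3$. By properness, points near $2/3$ have at most one
preimage, and it is simple. Hence $w\colon P^\circ\to R^\circ$ is biholomorphic.

A point $\zeta\in\partial R$ has a decreasing basis of bounded open neighbourhoods
$N$ with $N\cap R^\circ$ connected. The closures in $P$ of the sets
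$w^{-1}(N\cap R^\circ)$ are compact and connected, and their intersection is
$w^{-1}(\zeta)$. This fibre is thus non-empty and connected. It is also discrete,
so it is a point. The remaining claims follow from Lemma \ref{bounds}(b),(c).
\end{proof}

\section{Stability conditions}

We now use the functions $z_1,z_2$ to build stability conditions, and deduce
Theorem \ref{main}.

\subsection{}\label{facts}
Stability conditions $\sigma=(Z,\cP)$ are required to have the support property.
We use two general facts.
\begin{itemize}
\item[(F1)] $\Stab(\D_n)$ is a complex manifold, and
$\sigma\mapsto(Z(S_1),Z(S_2))$ is a local biholomorphism. The topology comes from
a generalised metric which is invariant under autoequivalences. The distance
between two points bounds the change in the largest and smallest
Harder--Narasimhan phases of any object \cite[Theorem 1.2, Proposition 8.1]{B1}.
\item[(F2)] Let $\cA$ be a finite-length heart with finitely many simple objects.
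The stability conditions with $\cP(\phi-1,\phi]=\cA$ are parametrised
homeomorphically by the central charges of the simple objects, which can be any
non-zero numbers with phases in $(\phi-1,\phi]$. The simple objects are then
stable \cite[Proposition 5.3]{B1}, \cite[Lemma 5.2]{B2}.
\end{itemize}
An autoequivalence acts by $\Phi\sigma=(Z\circ\Phi^{-1},\Phi\cP)$. For
$\lambda\in\C$ we write $\sigma+\lambda$ for the result of multiplying $Z$ by
$e^{\pi i\lambda}$ and adding $\Re\lambda$ to all phases. The two actions commute,
and $[1]\sigma=\sigma-1$.

Let $V=\{z\in\C^2:1-n<\Re(z_1-z_2)<1\}$.

\begin{lemma}\label{chart}
For each $z\in V$ there is a unique stability condition $\sigma(z)$ in which $S_j$
is stable of phase $\Re z_j$ and $Z(S_j)=e^{\pi iz_j}$ for $j=1,2$. The map
$\sigma\colon V\to\Stab_*(\D_n)$ is a holomorphic open embedding. Put
$\xi=\Re(z_1-z_2)$.
\begin{itemize}
\item[(a)] If $2-n\leq\xi\leq0$, the stable objects are the shifts of $S_1$ and
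$S_2$.
\item[(b)] If $\xi>0$, the stable objects are the $X_j$, and their phases increase
strictly with $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $0\leq k\leq n-2$ with $|\xi+k|<1$, and an interval
$(\phi-1,\phi)$ containing $\Re z_1+k$ and $\Re z_2$. By Lemma \ref{hearts}, a
stability condition as in the statement must have $\cP(\phi-1,\phi]=\cA_k$. The
first two claims now follow from (F1) and (F2).

A stable object of any phase $\phi$ is simple in the heart $\cP(\phi-1,\phi]$. In
case (a) this heart contains $S_1[k+l]$ and $S_2[l]$ for some $l$ and some
$0\leq k\leq n-2$, so it is $\cA_k[l]$. In case (b) the object $E$ is stable,
because its only non-zero proper subobject in $\cA_0$ is $S_2$. So all $X_j$ are
stable, with increasing phases. The heart $\cP(\phi-1,\phi]$ then contains three
consecutive objects $X_j,X_{j+1},X_{j+2}$, so it is $\Sigma^j\cA_0$. In each case
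the simple objects of the heart are among those listed.
\end{proof}

In case (b) write $Z(E)=e^{\pi iz_E}$, where $\Re z_E$ is the phase of $E$. Lemma
\ref{auto} and uniqueness give
\begin{equation}\label{action}
\Sigma\sigma(z)=\sigma(z_E,z_1-1),\qquad B\sigma(z)=\sigma(z_2+n-1,z_1+2n-3).
\end{equation}
The first formula holds in case (b), and its right-hand side is again in case (b).
The second holds for all $z\in V$ when $n<\infty$. In particular $A$ and $B$
preserve $\Stab_*(\D_n)$.

A negligible autoequivalence fixes the open set $\sigma(V)$ pointwise, and hence
all of $\Stab_*(\D_n)$. Conversely, an autoequivalence fixing a point as in (b)
fixes every $X_j$. Thus $G=\Sph(\D_n)$.

\subsection{}
Let $\cU=\{\sigma(z):z_1-z_2\in R\}$. This set is invariant under $\C$. By
\eqref{mass}, a point as in Lemma \ref{chart}(b) lies in $\cU$ precisely when
$|Z(E)|$ is the largest of the numbers $|Z(X_j)|$.

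\begin{prop}\label{domain}\leavevmode
\begin{itemize}
\item[(a)] If $n=\infty$ then $\Stab(\D_\infty)=\cU\cup\Sigma\cU\cup\Sigma^2\cU$.
\item[(b)] If $n<\infty$ then $\Stab_*(\D_n)=G\cdot\cU$.
\item[(c)] Let $n<\infty$ and $\Phi\in G$, and suppose that $\sigma(z)$ and
$\Phi\sigma(z)$ lie in $\cU$. Then for some $j$ either $\Phi=A^j$, or $\Phi=A^jB$
and $\Re(z_1-z_2)=-\nu$.
\end{itemize}
\end{prop}

\begin{proof}
Again write $\xi=\Re(z_1-z_2)$. If $-\nu\leq\xi\leq0$ then $\sigma(z)\in\cU$. If
$\xi>0$ then a power of $\Sigma$ makes $|Z(E)|$ largest, and so moves $\sigma(z)$
into $\cU$. For $n<\infty$ the functor $B$ replaces $\xi$ by $-2\nu-\xi$. Hence
$\sigma(V)$ is contained in the right-hand side of (a) or (b) respectively.

(a) In any stability condition the stable objects are indecomposable, and their
classes span $K_0$. So two of $S_1,S_2,E$ are stable, and after applying a power
of $\Sigma$ we may assume that $S_1$ and $S_2$ are. The non-zero map
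$S_1\to S_2[1]$ forces $\phi(S_1)<\phi(S_2)+1$, so the point lies in $\sigma(V)$.

(b) Given $\sigma(z)\in\cU$, choose an integer $0\leq k\leq n-2$ with
$|\xi+k|\leq2/3$. The phases of $S_1[k]$ and $S_2$ then lie in some interval
$[\phi-\frac56,\phi-\frac16]$. A stability condition at distance less than $1/6$
from $\sigma(z)$ has both objects in $\cP(\phi-1,\phi]$. This heart is therefore
$\cA_k$, and the stability condition lies in $\sigma(V)\subset G\cdot\cU$. So
$G\cdot\cU$ contains its own $1/6$-neighbourhood, and is both open and closed.

(c) The objects $\Phi S_1,\Phi S_2$ are stable for $\Phi\sigma(z)$, so up to shift
they are two of $S_1,S_2,E$. The elements $A^j$ and $A^jB$ realise all six ordered
pairs, so by Lemma \ref{pingpong} $\Phi$ is one of them. Suppose $\Phi=A^jB$. By
\eqref{action}, the objects $X_{j+2}$ and $X_j$ are stable for $\Phi\sigma(z)$,
with $\phi(X_{j+2})-\phi(X_j)=-2\nu-\xi$. By Lemma \ref{chart}, such a difference
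is at least $-\nu$ at any point of $\cU$. Hence $\xi\leq-\nu$, and so $\xi=-\nu$.
\end{proof}

\subsection{}
By Lemma \ref{bounds}(a) we can define
\[K(\lambda,q)=\sigma\big(z_1(q),z_2(q)\big)+\lambda,\qquad
(\lambda,q)\in\C\times Q.\]

\begin{prop}\label{K}
This extends to a holomorphic map $K\colon\C\times\Omega\to\Stab_*(\D_n)$ with
central charges $Z(S_j)=e^{\pi i\lambda}I_j(q)$, such that
\begin{equation}\label{equiv}
\Sigma K(\lambda,q)=K(\lambda-\tfrac13,\omega q).
\end{equation}
It maps $\C\times(P\cup\omega P\cup\omega^2P)$ bijectively onto
$\cU\cup\Sigma\cU\cup\Sigma^2\cU$.
\end{prop}

\begin{proof}
The transformation $\Theta\sigma=\Sigma\sigma+\frac13$ of $\Stab_*(\D_n)$
satisfies $\Theta^3=1$. It acts on central charges by
$(Z_1,Z_2)\mapsto\omega^{-1}(-Z_1-Z_2,Z_1)$, which by \eqref{sym} takes
$(I_1,I_2)(q)$ to $(I_1,I_2)(\omega q)$. At $q=0$ we have $z_1=z_2+\frac23$ and
$z_E=z_2+\frac13$, so $\Theta$ fixes $K(0,0)$ by \eqref{action}.

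Let $q$ move out from $0$ along the edge $\arg q=-\pi/3$. The paths
$\Theta K(0,q)$ and $K(0,\omega q)$ have the same starting point and the same
central charges, so they coincide by (F1). The rule
$K(\lambda,\omega q)=\Theta K(\lambda,q)$ therefore extends $K$ continuously to
$\C\times\Omega$. The extension has the stated central charges, so it is
holomorphic.

By Proposition \ref{bij}, $K$ maps each $\C\times\omega^jP$ bijectively onto
$\Sigma^j\cU$. Suppose that $K(\lambda,q)=K(\lambda',q')$, with $q$ and $q'$ in
different sectors $\omega^jP$. At this point all three of $S_1,S_2,E$ are stable,
and two of them attain the largest value of $|Z|$. By \eqref{mass} and Proposition
\ref{bij}, both $q$ and $q'$ lie on the three rays separating the sectors. But any
two of these rays bound a common sector, so $(\lambda,q)=(\lambda',q')$.
\end{proof}

\subsection{}
It remains to interpret $(\lambda,q)$ as a cubic.

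\begin{proof}[Proof of Theorem \ref{main}(b)]
By Propositions \ref{domain}(a) and \ref{K}, the holomorphic map
$K\colon\C^2\to\Stab(\D_\infty)$ is bijective, and hence biholomorphic. The map
$(\lambda,q)\mapsto p=p_q+\pi i\lambda$ is a biholomorphism $\C^2\to\h/W$, and
$Z(S_j)=e^{\pi i\lambda}I_j(q)=\int_{\gamma_j}e^{p(x)}\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\varpi(\lambda,q)$ be the cubic with roots $e^{\pi i\lambda/d}u_k(q)$. Since
$d=3\nu+1$, its periods along the rescaled paths $\gamma_j$ are
$e^{\pi i\lambda}I_j(q)$. These are the central charges of $K(\lambda,q)$.

Write points of $\h$ as $(y'\omega^k-y\omega^{-k})_{k\in\Z/3}$. In these
co-ordinates $W$ is generated by $(y,y')\mapsto(\omega y,\omega^{-1}y')$ and
$(y,y')\mapsto(-y',-y)$, and $\varpi$ is given by $(y,y')=e^{\pi i\lambda/d}(1,q)$.
Every orbit contains a point with $|y'|\leq|y|$. So
$\varpi\colon\C\times\Omega\to\h^{\reg}/W$ is a local biholomorphism, and is
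already surjective on $\C\times P$. The two generators of $W$ lift to
\[\alpha(\lambda,q)=\big(\lambda+\tfrac23d,\ \omega q\big),\qquad
\beta(\lambda,q)=\big(\lambda+d+\tfrac d{\pi i}\log q,\ 1/q\big),\]
where $\beta$ is defined for $q\in Q^\circ$.

Two points of a fibre of $\varpi$ are related by $\alpha$ and $\beta$. Indeed, if
their images in $\h$ differ by a rotation, the points differ by a power of
$\alpha$. If the images differ by a reflection then $(qq')^3=1$. As
$q,q'\in\Omega$, this implies $q^3\notin(-\infty,0]$. A power of $\alpha$ then
moves $q$ into $Q^\circ$, and applying $\beta$ reduces us to the first case.

We have $\frac23d=n-\frac43$, $d-\nu=n-1$ and $d+\nu=2n-3$. So \eqref{equiv} gives
$K\alpha=AK$, while Lemma \ref{bounds}(c) and \eqref{action} give $K\beta=BK$. This
proves the forward implication in
\begin{equation}\label{fibres}
\varpi(m)=\varpi(m')\iff K(m')\in G\cdot K(m).
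\end{equation}
For the converse we may therefore assume that $m,m'\in\C\times P$. Let
$K(m')=\Phi K(m)$, and apply Proposition \ref{domain}(c). If $\Phi=A^jB$, then $m$
has $|q|=1$ by Proposition \ref{bij}, and we replace it by $\beta(m)\in\C\times P$.
So we may assume $\Phi=A^j$. Then $K(m')=K(\alpha^jm)$, and $m'=\alpha^jm$ by
Proposition \ref{K}. This proves \eqref{fibres}.

By \eqref{fibres}, $K$ is locally injective, and hence a local biholomorphism. Its
image meets every $G$-orbit by Proposition \ref{domain}(b). So there is a unique
$G$-invariant map
\[\Pi\colon\Stab_*(\D_n)\to\h^{\reg}/W,\qquad \Pi\circ K=\varpi,\]
and it is a surjective local biholomorphism whose fibres are the orbits of
$G=\Sph(\D_n)$. If $\Pi$ is injective on an open set $N$, an element $\Phi\in G$
with $\Phi N\cap N\neq\emptyset$ fixes a non-empty open set, and so is trivial.
Thus the quotient is a complex manifold, and $\Pi$ identifies it with
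$\h^{\reg}/W$. The central charges agree with the periods on the image of $K$, and
therefore everywhere by analytic continuation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko,
\emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{BT} C. Brav and H. Thomas, \emph{Braid groups and Kleinian
singularities}, Math. Ann. 351 (2011), 1005--1017.

\bibitem{B1} T. Bridgeland, \emph{Stability conditions on triangulated
categories}, Ann. of Math. 166 (2007), 317--345.

\bibitem{B2} T. Bridgeland, \emph{Spaces of stability conditions}, Proc. Sympos.
Pure Math. 80, Part 1, Amer. Math. Soc., 2009, 1--21.

\bibitem{B3} T. Bridgeland, \emph{Stability conditions and Kleinian
singularities}, Int. Math. Res. Not. (2009), 4142--4157.

\bibitem{BQS} T. Bridgeland, Y. Qiu and T. Sutherland, \emph{Stability conditions
and the $A_2$ quiver}, Adv. Math. 365 (2020); arXiv:1406.2566.

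\bibitem{BS} T. Bridgeland and I. Smith, \emph{Quadratic differentials as
stability conditions}, Publ. Math. IH\'ES 121 (2015), 155--278.

\bibitem{CHQ} M. Christ, F. Haiden and Y. Qiu, \emph{Perverse schobers, stability
conditions and quadratic differentials II: relative graded Brauer graph algebras},
arXiv:2407.00154.

\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and
stability structures}, Publ. Math. IH\'ES 126 (2017), 247--318.

\bibitem{HRS} D. Happel, I. Reiten and S. Smal\o, \emph{Tilting in abelian
categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).

\bibitem{Ik} A. Ikeda, \emph{Stability conditions on CY$_N$ categories associated
to $A_n$-quivers and period maps}, Math. Ann. 367 (2017); arXiv:1405.5492.

\bibitem{IQ} A. Ikeda and Y. Qiu, \emph{$q$-Stability conditions via $q$-quadratic
differentials for Calabi-Yau-$\mathbb X$ categories}, arXiv:1812.00010.

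\bibitem{KQ} A. King and Y. Qiu, \emph{Exchange graphs and Ext quivers}, Adv.
Math. 285 (2015), 1106--1154.

\bibitem{NV} A. Nordskova and Y. Volkov, \emph{Faithful actions of braid groups by
twists along ADE-configurations of spherical objects}, arXiv:1910.02401.

\bibitem{ST} P. Seidel and R. P. Thomas, \emph{Braid group actions on derived
categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.

\bibitem{Su} T. Sutherland, \emph{The modular curve as the space of stability
conditions of a CY$_3$ algebra}, arXiv:1111.4184.

\bibitem{Th} R. P. Thomas, \emph{Stability conditions and the braid group}, Comm.
Anal. Geom. 14 (2006), 135--161.

\bibitem{V} Y. Volkov, \emph{Groups generated by two twists along spherical
sequences}, arXiv:1901.10904.

\end{thebibliography}
\end{document}
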